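\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\GL}{\on{GL}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\Hk}{\on{Hk}}
\newcommand{\IC}{\on{IC}}
\newcommand{\FI}{\on{FI}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Hom}{\on{Hom}}
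\newcommand{\Ext}{\on{Ext}}
\newcommand{\End}{\on{End}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Perv}{\on{Perv}}
\newcommand{\Perf}{\on{Perf}}
\newcommand{\Ind}{\on{Ind}}
\newcommand{\Nilp}{\on{Nilp}}
\newcommand{\DGCat}{\on{DGCat}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Sch}{\mathbb S}

\begin{document}
\title{Quaternionic Satake equivalence via Springer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the derived geometric Satake equivalence for
$\GL_n(\bH)$, a theorem of Chen, Macerato, Nadler and O'Brien.
We show that constructible complexes on the quaternionic nilpotent cones form,
under parabolic induction, the free symmetric monoidal dg-category on an object
with an endomorphism of degree four. Each side of the Satake equivalence arises
from this category by killing the $(n+1)$-st exterior power of the generator and
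inverting the $n$-th. The monoidal structure and the abelian equivalence come out
of the same argument. No use is made of nearby cycles, weights, or the Satake
equivalence for complex groups.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Satake equivalences for real groups}
The geometric Satake equivalence describes spherical perverse sheaves on the
affine Grassmannian of a complex reductive group in terms of the dual group.
Bezrukavnikov and Finkelberg \cite{BF} extended it to the equivariant derived
category, and Nadler \cite{Na} found an analogue of the abelian statement for
real groups. A derived statement for a real group meets a basic difficulty.
The formality results of \cite{BF} come from the theory of weights, and a real
affine Grassmannian has no such theory.

Chen, Macerato, Nadler and O'Brien \cite{CMNO} overcame this difficulty for the
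quaternionic general linear group. The purpose of this paper is to prove their
theorem by a more elementary route, which never leaves quaternionic linear algebra.

\subsection{Derived Satake for $\GL_n(\bH)$}
Put $G_n=\GL_n(\bC)$ and $G_{n,\bH}=\GL_n(\bH)$, with Lie algebras $\fg_n$ and
$\fg_{n,\bH}$. Let $\Gr_{n,\bH}$ be the space of $\bH[[t]]$-lattices in
$\bH((t))^n$, let $\mathfrak L^+G_{n,\bH}=\GL_n(\bH[[t]])$, and let
\[
\Hk=\mathfrak L^+G_{n,\bH}\backslash\Gr_{n,\bH}
\]
be the Hecke stack. Convolution makes the constructible derived category
$D^b(\Hk)$ a monoidal dg-category. On the spectral side we have perfect
$G_n$-equivariant modules over the dg-algebra $\Sym(\fg_n[-4])$, with zero
differential, under tensor product.

\begin{thm}[\cite{CMNO}; see Theorem \ref{main}]\label{main intro}
The monoidal dg-categories $D^b(\Hk)$ and
$D^{G_n}_{\on{perf}}(\Sym(\fg_n[-4]))$ are equivalent, by an equivalence whose
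restriction to perverse sheaves is Nadler's equivalence
$\Perv(\Gr_{n,\bH})\simeq\Rep(G_n)$.
\end{thm}

Theorem \ref{main} also contains the cocomplete version and the version with
nilpotent supports proved in \cite{CMNO}.

\subsection{Earlier proofs}
The proof in \cite{CMNO} follows the plan of \cite{BF}. It computes a
de-equivariantized Ext algebra, using pavings of convolution fibers, a full
faithfulness theorem for equivariant cohomology, and O'Brien's description
\cite{O} of the homology of $\Gr_{n,\bH}$ by regular centralizers. Formality and
the monoidal structure are then imported from the derived Satake equivalence for
$\GL_{2n}$ along a real nearby cycles functor.

Chen and Nadler \cite{CN2} later obtained formality for connected real groups in
general, from their real-symmetric equivalence and a purity theorem of Chen and Yi
for loop spaces of symmetric varieties. Chen and O'Brien \cite{CO} combined this
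with the Ext computation above to treat the Lorentzian and octonionic cases.

We use none of these ingredients. The abelian equivalence of \cite{Na} enters
only when we check that it agrees with ours. The only Ext groups we compute are
read off from the Bruhat decomposition of $\GL_k(\bH)$.

\subsection{Quaternionic nilpotent cones}
Let $\cN_k$ be the stack of nilpotent $k\times k$ quaternionic matrices up to
conjugation. We deduce Theorem \ref{main intro} from the following statement, in
which $n$ does not appear.

\begin{thm}[see Theorem \ref{hall}]\label{hall intro}
There is an equivalence of monoidal dg-categories
\[
\bigoplus_{k\geq0}D^b(\cN_k)\simeq
\bigoplus_{k\geq0}\Perf(\bC[x_1,\dots,x_k]\rtimes S_k),\qquad \deg x_i=4,
\]
where the products are parabolic induction and induction of modules.
\end{thm}

The closest earlier result is Rider's derived Springer correspondence \cite{R},
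which describes the Springer block of a single complex nilpotent cone by means of
weights. For Springer theory of real matrices, see \cite{CN1}.

\subsection{Outline of the proof}
The right side of Theorem \ref{hall intro} is freely generated, as a symmetric
monoidal category, by an object $V$ with an endomorphism of degree $4$. Killing
$\wedge^{n+1}V$ and inverting $\wedge^nV$ produces the spectral side of Theorem
\ref{main intro}, for formal reasons. On the left side, the first operation
restricts to nilpotent $\bH[t]$-modules with at most $n$ generators, and the
second moves us into the locus with exactly $n$ generators. There the map which
sends a pair of lattices $L'\subset L$ to $L/L'$ has contractible fibers, so we
obtain $D^b(\Hk)$.

To prove Theorem \ref{hall intro}, we extend the Springer sheaves to all matrices
and then restrict them to diagonal matrices with pairwise non-conjugate entries.
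There the category can be described by cochains on a configuration space. These
spaces are connected, and a short lemma provides augmentations of their cochain
algebras which are compatible with permuting and forgetting points. This lemma
takes the place of weights. It yields a monoidal functor to the right side of
Theorem \ref{hall intro}, and a dimension count shows that the functor is an
equivalence.

Several of these ideas have older sources. The link between nilpotent matrices and
lattices is Lusztig's \cite{Lu}; its formulation through torsion sheaves is
Laumon's \cite{La}, and \cite{AHR} compares the Satake and Springer
correspondences in general. The passage through regular semisimple elements and
the Steinberg variety is classical Springer theory \cite{Lu,BM,CG}. Lemma
\ref{localization} is a variant of Iwanari's universal property of $\Rep(\GL_n)$
\cite{I}. Lemma \ref{augmentation} combines Sullivan's cell attachments \cite{Su}
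with an easy case of the injectivity of free $\FI$-modules in characteristic zero
\cite{SS}. We prove what we need from these works.

\begin{remark}
Our method is special to general linear groups. We do not revisit the other
results of \cite{CMNO}, such as the spectral description of nearby cycles.
\end{remark}

\subsection{Organization}
Section \ref{sheaves} fixes conventions on sheaves and convolution. Section
\ref{spectral} is algebraic: it gives a criterion for recognizing the spectral
category, and the augmentation lemma. In Section \ref{constructible} we prove
Theorem \ref{hall intro} and compare nilpotent modules with lattices. Section
\ref{results} deduces the main theorem.

\section{Constructible sheaves and convolution}\label{sheaves}

We regard $\bC$-linear dg-categories as $\infty$-categories, and ``monoidal''
means associative up to coherent homotopy. We write $\DGCat$ for cocomplete
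dg-categories and continuous functors, and $\mathcal C^c$ for the compact objects
of $\mathcal C$. Our reference for this language is \cite{HA}.

Our stacks are unions of quotients of semi-algebraic sets by real algebraic
groups. We write $D^b(X)$ for the bounded constructible complexes supported on a
closed substack of finite type. As usual, the arc group is replaced on each such
substack by a finite-dimensional quotient with pro-unipotent kernel. We take for
granted the six-functor formalism that underlies the definition of convolution
(see, e.g., \cite{HM}). In particular, external product, $*$-pullback and proper
pushforward make $D^b$ a lax symmetric monoidal functor on correspondences.

Each stack $X$ below classifies objects which can be filtered. Let $X^{(r)}$
classify objects with a filtration of length $r\geq0$. Taking graded pieces and
forgetting the filtration give maps
\[
X^r\xleftarrow{\ q\ }X^{(r)}\xrightarrow{\ p\ }X,
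\]
with $p$ (ind-)proper. Refining a filtration is the same as filtering its graded
pieces. In other words $X^{(\bullet)}$ is a $2$-Segal simplicial stack, and so $X$
is an associative algebra in correspondences \cite{GKT,St}. Thus $D^b(X)$ is
monoidal, with
$F_1\star\dots\star F_r=p_*q^*(F_1\boxtimes\dots\boxtimes F_r)$.
For a map $f:X\to Y$ compatible with filtrations, we have the following.
\begin{itemize}
\item[(a)] If $X^{(r)}=X\times_YY^{(r)}$ for all $r$, then $f^*$ is monoidal.
\item[(b)] If $f$ is a closed embedding and $X^{(r)}=X^r\times_{Y^r}Y^{(r)}$ for
all $r$, then $f_*$ is monoidal.
\end{itemize}
Indeed, the conditions say that $f$, read as a correspondence in one direction or
the other, is a morphism of algebras.

We also use the standard d\'evissage by orbits.
\begin{itemize}
\item[(c)] Suppose each finite type substack of $X$ has finitely many orbits, all
with connected stabilizers. Then a complex is a finite extension of shifts of the
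sheaves $j_!\bC_O$, where $j:O\to X$ runs over the orbits on which it is nonzero.
\end{itemize}

Finally, \cite[Section 2]{CMNO} defines a cocomplete category $D(\Hk)$ containing
$D^b(\Hk)$ as a full monoidal subcategory. By its definition, it is compactly
generated by the objects $f_!A\in D^b(\Hk)$, where $f:Y\to\Hk$ is a map from a
semi-algebraic set and $A\in D^b(Y)$. It appears only in Theorem \ref{main}(3).

\section{Spectral side}\label{spectral}

\subsection{The free category}\label{free}
An \emph{$\FI$-algebra} is a functor $I\mapsto C_I$ from finite sets and
injections to commutative dg-algebras. We write $C_k$ for its value on
$\{1,\dots,k\}$. The maps $C_I\otimes C_J\to C_{I\sqcup J}$ make
$I\mapsto C_I\text{-mod}$ a lax symmetric monoidal functor on the groupoid of
finite sets. Its colimit
\[
\cF(C)=\bigoplus_{k\geq0}(C_k\rtimes S_k)\text{-mod}
\]
is therefore symmetric monoidal, the product being induction of modules. The
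construction is functorial in $C$ and takes quasi-isomorphisms to equivalences.
Let $V$ be the free rank one module in the summand $k=1$. Then $V^{\otimes k}$ is
the free rank one module in the $k$-th summand. These objects are compact
generators, and their endomorphism algebras are the $C_k\rtimes S_k$.

Let $P_I=\bC[x_i:i\in I]$ with $\deg x_i=4$, and put
\[
\cF=\cF(P),\qquad \cF_0=\cF(\bC).
\]
By the formula for free commutative algebras \cite[Section 3.1.3]{HA}, $\cF_0$ and
$\cF$ are the free commutative algebras in $\DGCat$ on $\bC\text{-mod}$ and
$\bC[x]\text{-mod}$. Since $\bC[x]$ is a free associative algebra, this means that
$\cF_0$ is freely generated by the object $V$, and $\cF$ by the object $V$ with
the morphism $x:V\to V[4]$.

For a partition $\lambda$ we write $\ell(\lambda)$ for its number of rows and
$\Sch_\lambda$ for the Schur functor. Partitions and dominant weights carry the
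dominance order. The $\Sch_\lambda V$ with $|\lambda|=k$ are the indecomposable
summands of $V^{\otimes k}$ in $\cF$.

\subsection{Localization}
Fix $n\geq1$. Let $\cR\in\DGCat$ be the derived category of representations of
$G_n$, and let
\[
\cS=D^{G_n}(\Sym(\fg_n[-4]))
\]
be the category of modules over $\Sym(\fg_n[-4])$ in $\cR$. The standard
representation defines a symmetric monoidal functor $\cF_0\to\cR$, and we denote
this representation by $V$ as well. We claim that
\begin{equation}\label{pushout}
\cS\simeq\cR\otimes_{\cF_0}\cF
\end{equation}
as symmetric monoidal categories. A symmetric monoidal functor out of the right
side is a symmetric monoidal functor $T$ out of $\cR$ with a map $T(V)\to T(V)[4]$.
Since $V$ is dualizable and $V^*\otimes V=\fg_n$, such a map is the same as a map
$T(\fg_n[-4])\to\mathbf 1$, or a map of commutative algebras
$T(\Sym(\fg_n[-4]))\to\mathbf 1$. This in turn is the same as an extension of $T$
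to $\cS$ \cite[Section 4.8.5]{HA}, which proves \eqref{pushout}. In particular we
have a symmetric monoidal functor $\cF\to\cS$.

Write $\det=\wedge^nV$. For a left $\cF$-module $\cM$ in $\DGCat$, let
$\overline\cM$ be the quotient of $\cM$ by the cocomplete subcategory generated by
the objects $\Sch_\lambda V\otimes M$ with $\ell(\lambda)>n$ and $M\in\cM$.

\begin{lemma}\label{localization}
Naturally in $\cM$, we have
\[
\cS\otimes_\cF\cM\simeq
\colim\big(\overline\cM\xrightarrow{\det}\overline\cM\xrightarrow{\det}\cdots\big).
\]
In particular, if the $\Sch_\lambda V$ with $\ell(\lambda)>n$ act by zero and $\det$
acts invertibly, then $\cM\to\cS\otimes_\cF\cM$ is an equivalence.
\end{lemma}

\begin{proof}
By \eqref{pushout} the left side is $\cR\otimes_{\cF_0}\cM$. The category $\cF_0$
is semisimple, with simple objects $\Sch_\lambda V$. By Schur--Weyl duality, its
quotient by those with $\ell(\lambda)>n$ is the full subcategory
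$\cR^{\rm pol}\subset\cR$ of polynomial representations. The submodules
$\det^{-m}\otimes\cR^{\rm pol}$ exhaust the simple objects of $\cR$. Hence, as an
$\cF_0$-module,
\[
\cR=\colim\big(\cR^{\rm pol}\xrightarrow{\det}\cR^{\rm pol}\xrightarrow{\det}\cdots\big).
\]
The functor $-\otimes_{\cF_0}\cM$ preserves colimits, and in particular quotients.
So it takes $\cR^{\rm pol}$ to $\overline\cM$, and the formula follows.
\end{proof}

\begin{prop}\label{criterion}
Let $\Xi:\cF\to\cD$ be a monoidal functor in $\DGCat$. Assume that
\begin{enumerate}
\item $\Xi(\Sch_\lambda V)=0$ for $\ell(\lambda)>n$, and $\Xi(\det)$ is invertible;
\item the objects $\Xi(\det)^{-m}\star\Xi(X)$, for $m\geq0$ and $X\in\cF^c$, are
compact generators of $\cD$;
\item the induced functor $\overline\cF\to\cD$ is fully faithful on the objects
$\det\otimes X$ with $X\in\cF^c$.
\end{enumerate}
Then there is a canonical monoidal equivalence $\alpha:\cS\to\cD$ which takes the
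image of each $X\in\cF$ to $\Xi(X)$.
\end{prop}

\begin{proof}
View $\cD$ as a left $\cF$-module. By (1) and Lemma \ref{localization} we have a
functor of left $\cF$-modules
\[
\alpha:\cS=\cS\otimes_\cF\cF\longrightarrow\cS\otimes_\cF\cD\simeq\cD,
\qquad\alpha(\mathbf 1)=\mathbf 1.
\]
On the $m$-th term of $\cS=\colim\overline\cF$, counting from $m=0$, it is
$X\mapsto\Xi(\det)^{-m}\star\Xi(X)$. The images of $\cF^c$ in the various terms are
compact generators of the colimit. Any two come from a common term, and their Hom
complex is the colimit of their Hom complexes in the later terms. So $\alpha$ is
fully faithful on these generators by (3), and takes them to compact generators by
(2). Hence $\alpha$ is an equivalence.

We now recover the products from the module structures. Lemma \ref{localization}
applied to $\cM=\cS$ gives $\cS\otimes_\cF\cS\simeq\cS$. Therefore evaluation at
$\mathbf 1$ is an equivalence
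\[
\End_\cF(\cS)=\on{Fun}_\cS(\cS\otimes_\cF\cS,\cS)
\simeq\on{Fun}_\cS(\cS,\cS)=\cS.
\]
Transporting along $\alpha$, we see that evaluation at $\mathbf 1$ is also an
equivalence $\End_\cF(\cD)\to\cD$. Right multiplication defines monoidal functors
$\cS^{\rm rev}\to\End_\cF(\cS)$ and $\cD^{\rm rev}\to\End_\cF(\cD)$, where
``rev'' reverses the order of the product. They are sections of the evaluation
functors, so they are equivalences. The composite monoidal equivalence
\[
\cS^{\rm rev}\simeq\End_\cF(\cS)\simeq\End_\cF(\cD)\simeq\cD^{\rm rev}
\]
has underlying functor $\alpha$.
\end{proof}

\subsection{Augmentations}
Let $\Gamma=\mathbb Z/2$. Let $\FI_\Gamma$ be the category of finite sets in which
a morphism $I\to J$ is an injection together with a function $I\to\Gamma$; the
functions are multiplied under composition. We write $\bC$ for the constant
functor on $\FI_\Gamma$, and take tensor products of functors pointwise.

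\begin{lemma}\label{augmentation}
Let $A$ be a functor from $\FI_\Gamma$ to commutative dg-algebras with
$H^{<0}(A)=0$ and $H^0(A)=\bC$. Then there are maps of such functors
$A\leftarrow A'\to\bC$, the first of which is a quasi-isomorphism. The resulting
augmentation of $A$ is unique up to homotopy.
\end{lemma}

\begin{proof}
Any two morphisms $I\to J$ differ by an automorphism of $J$. So for a functor $M$
from $\FI_\Gamma$ to vector spaces, $\colim M$ is the sequential colimit of the
coinvariants $(M_k)_{\Gamma\wr S_k}$. This is exact in $M$, and its dual is
$\Hom(M,\bC)$. Thus $\bC$ is an injective object. In particular, if $K$ is a
complex of functors with $H^0(K)=0$, then every chain map $K\to\bC$ is
null-homotopic.

We construct algebras $\bC=A(0)\subset A(1)\subset\cdots$, with compatible maps to
$A$ and to $\bC$, such that the mapping fiber of $A(j)\to A$ has cohomology in
degrees $\geq2$. For $j=0$ this is the hypothesis. Given $A(j)$, let $K$ be the
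mapping fiber and put
\[
A(j+1)=A(j)\otimes\Sym(K[1]),
\]
with the differential twisted by $K\to A(j)$. Extending an algebra map
$A(j)\to B$ to $A(j+1)$ amounts to choosing a null-homotopy of $K\to B$. There is a
tautological one for $B=A$, and one exists for $B=\bC$ since $H^0(K)=0$.

The subcomplex $Q=\on{Cone}(K\to A(j))\subset A(j+1)$ maps quasi-isomorphically to
$A$. So the new mapping fiber is quasi-isomorphic to $A(j+1)/Q$. This quotient has
an exhaustive increasing filtration with graded pieces
\[
(A(j)/\bC)\otimes K[1]\qquad\text{and}\qquad A(j)\otimes\Sym^m(K[1]),\quad m\geq2.
\]
Both $A(j)/\bC$ and $K[1]$ have cohomology in degrees $\geq1$. Hence all the pieces
have cohomology in degrees $\geq2$, and the induction continues. Since
$A(j)\subset Q\subset A(j+1)$, the union $A'$ of the $A(j)$ maps
quasi-isomorphically to $A$.

For uniqueness, note that $H^1(K)=0$, so the space of null-homotopies of $K\to\bC$
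is connected. The spaces of augmentations of the $A(j)$ thus form a tower with
connected fibers over a point. Its limit is connected.
\end{proof}

\section{Constructible side}\label{constructible}

\subsection{Torsion modules}
Let $\cT$ be the stack of right $\bH[t]$-modules of finite dimension over $\bH$,
and let $\cN\subset\cT$ be the closed substack on which $t$ is nilpotent. Their
components are
\[
\cT_k=\fg_{k,\bH}/G_{k,\bH},\qquad
\cN_k=\{\text{nilpotent elements of }\fg_{k,\bH}\}/G_{k,\bH}.
\]
We filter modules by submodules, $M=M_0\supset M_1\supset\dots\supset M_r=0$. This
makes $D^b(\cT)$ and $D^b(\cN)$ monoidal, and restriction to $\cN$ is monoidal by
(a).

Let $E$ be the constant sheaf on $\cT_1$. We use the same letter for its
pullbacks. For a stack $X\to\cT$ as in (a), let $\cH(X)\subset D^b(X)$ be the thick
subcategory generated by the $E^{\star k}$, $k\geq0$. It is a monoidal subcategory.

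Let $B_k\subset G_{k,\bH}$ be the upper triangular subgroup, $\fb_k$ its Lie
algebra, and $\fn_k\subset\fb_k$ the strictly upper triangular matrices. On $\cT$
and on $\cN$ we have $E^{\star k}=\pi_*\bC$, where $\pi$ is respectively
\[
\fb_k/B_k\to\cT_k\qquad\text{and}\qquad\fn_k/B_k\to\cN_k.
\]
Restriction to $\bC^\times\subset\bH^\times$ identifies $H^*(B\bH^\times)$ with
$\bC[u^2]\subset\bC[u]=H^*(B\bC^\times)$. We put $x=u^2$. Then
\begin{equation}\label{global}
H^*(\cT_k,E^{\star k})=H^*(\cN_k,E^{\star k})=H^*(B(\bH^\times)^k)=P_k.
\end{equation}

\begin{lemma}\label{count}
On both $\cT$ and $\cN$, the graded vector space $\Ext^*(E^{\star k},E^{\star k})$
is isomorphic to $P_k^{\oplus k!}$.
\end{lemma}

\begin{proof}
Let $\mathfrak v$ be $\fb_k$ or $\fn_k$. The stack $\mathfrak v/B_k$ is smooth and
simply connected, hence orientable. Its real dimension $d$ is $0$ or $-4k$. Let
$\mathrm{St}$ be its fiber product with itself over $\cT_k$. Adjunction and base
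change give
\[
\Ext^i(\pi_*\bC,\pi_*\bC)=H^{BM}_{d-i}(\mathrm{St}).
\]
The Bruhat decomposition stratifies $\mathrm{St}$ by the stacks
$(\mathfrak v\cap{}^w\mathfrak v)/(B_k\cap{}^wB_k)$, for $w\in S_k$. Each is smooth
of the same dimension $d$ and has the homotopy type of $B(\bH^\times)^k$. By
Poincar\'e duality each contributes one unshifted copy of $P_k$. The connecting
maps vanish because $P_k$ lies in even degrees.
\end{proof}

\subsection{Diagonal matrices}
For a finite set $I$ put
\[
Y_I=\{z\in\bC^I\mid z_i\neq z_j\text{ and }z_i\neq\bar z_j\text{ for }i\neq j\}.
\]
The $z_i$ are allowed to be real. So $Y_I$ is the complement of finitely many real
subspaces of codimension two, and it is \emph{connected}. Forgetting and
conjugating coordinates makes $I\mapsto Y_I$ a contravariant functor on
$\FI_\Gamma$.

The group $\mathsf N=\bC^\times\sqcup j\bC^\times\subset\bH^\times$ acts on
$\bC\subset\bH$ by conjugation, through its component group $\Gamma$. Put
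\[
Z_I=Y_I/\mathsf N^I,\qquad \cZ=\bigsqcup_{k\geq0}Z_k/S_k.
\]
We filter the objects of $\cZ$ by subsets of $I$. Sending $z$ to the diagonal
matrix with entries $z_i$ defines a map $\cZ\to\cT$. Two complex numbers are
conjugate in $\bH$ only if they are equal or complex conjugate. Hence the module
attached to $z$ is a sum of pairwise non-isomorphic simple modules, and its
submodules correspond to the subsets of $I$. By (a), pullback to $\cZ$ is monoidal.

The cochains on the stacks $Z_I$ form an $\FI$-algebra $C$. Its Cartan model is
\[
C_I=\big(\Omega^*(Y_I)\otimes\bC[u_i:i\in I]\big)^{\Gamma^I},
\]
where $\Omega^*$ is the de Rham complex and $\Gamma$ changes the sign of $u$. Apply
Lemma \ref{augmentation} to $A_I=\Omega^*(Y_I)$. After replacing $A$ by $A'$, we
obtain a map of $\FI$-algebras
\begin{equation}\label{epsilon}
\epsilon:C_I\longrightarrow\bC[u_i:i\in I]^{\Gamma^I}=P_I,\qquad\epsilon(x_i)=x_i.
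\end{equation}

\begin{lemma}\label{generic}
There is a monoidal equivalence $\cF(C)^c\simeq\cH(\cZ)$ taking $V$ to $E$.
\end{lemma}

\begin{proof}
External product followed by pullback along $Z_{I\sqcup J}\to Z_I\times Z_J$ makes
$I\mapsto D^b(Z_I)$ a lax monoidal functor on the groupoid of finite sets. The
thick subcategories generated by the constant sheaves form the lax monoidal
subfunctor $I\mapsto\Perf(C_I)$. Now $\cZ$ is the colimit of the $Z_I$ over this
groupoid, and $\cZ^{(r)}$ is the colimit of the $Z_{I_1\sqcup\dots\sqcup I_r}$ over
$r$-tuples of finite sets. Hence pushforward along the finite coverings
$\rho:Z_I\to\cZ$ defines a monoidal functor
\[
\cF(C)^c=\colim_I\Perf(C_I)\longrightarrow D^b(\cZ).
\]
It takes $V^{\otimes k}$ to $\rho_*\bC_{Z_k}=E^{\star k}$. It is fully faithful
because $\Ext^*(\rho_*\bC,\rho_*\bC)=H^*(Z_k)\rtimes S_k$.
\end{proof}

\subsection{Formality}
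We now have monoidal functors
\begin{equation}\label{zigzag}
\cH(\cN)\longleftarrow\cH(\cT)\longrightarrow\cH(\cZ)\simeq\cF(C)^c
\xrightarrow{\ \epsilon\ }\cF^c,
\end{equation}
which match the generators $E$ and $V$.

\begin{prop}\label{formality}
The functors $\cH(\cT)\to\cF^c$ and $\cH(\cT)\to\cH(\cN)$ are equivalences. The
resulting action of $P_k\rtimes S_k$ on $H^*(\cN_k,E^{\star k})=P_k$ is the usual one.
\end{prop}

\begin{proof}
Put $R_k=\Ext^*_\cT(E^{\star k},E^{\star k})$. It suffices to see that each functor
is bijective on $R_k$. By Lemma \ref{count}, the source and target have the same
finite dimension in each degree.

We first show that $R_k\to P_k\rtimes S_k$ is surjective. The target is generated
by the $x_i$ and the simple transpositions. By monoidality, we need only find
$x$ in the image of $R_1$ and the transposition in the image of $R_2$. The first
is clear from \eqref{epsilon}. For the second, note that
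$\pi:G_{2,\bH}\times^{B_2}\fb_2\to\fg_{2,\bH}$ is a proper map of oriented
manifolds of equal dimension. So we may compose the trace and the unit,
\[
\pi_*\bC\longrightarrow\bC\longrightarrow\pi_*\bC.
\]
Near the matrix $\on{diag}(0,1)$ the map $\pi$ is a double covering, and this
endomorphism has rank one on the two-dimensional stalk. Its pullback to $\cZ$ is
therefore a non-scalar element of $H^0(C_2)\rtimes S_2=\bC[S_2]$. Together with the
identity it spans $\bC[S_2]$. Hence $R_k\simeq P_k\rtimes S_k$.

Next we compute the action of $R_k$ on \eqref{global}. Suppose $b\in R_k$ pulls
back to $\sum c_ww\in H^*(C_k)\rtimes S_k$. For $f\in P_k$, the class $b\cdot f$
pulls back to $\sum c_w\,w(f)\in H^*(C_k)$. Applying $\epsilon$ gives
$b\cdot f=\sum\epsilon(c_w)\,w(f)$. So $R_k=P_k\rtimes S_k$ acts on $P_k$ in the
usual way. This action is faithful, by the linear independence of field
automorphisms. By \eqref{global} it factors through
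$\Ext^*_\cN(E^{\star k},E^{\star k})$. Thus restriction to $\cN$ is injective on
$R_k$, and hence bijective.
\end{proof}

We write $\Theta:\cF^c\to D^b(\cN)$ for the resulting fully faithful monoidal
functor. It takes $V$ to $E$.

\subsection{Springer correspondence}
The orbits $O_\lambda$ in $\cN$ are indexed by partitions, with $O_\lambda$
corresponding to the module $\bigoplus_i\bH[t]/t^{\lambda_i}$. The automorphism
group of this module is an extension of a product of groups $\GL_m(\bH)$ by a
unipotent group, so it is connected. Let $\delta_r$ be the constant sheaf on the
zero orbit in $\cN_r$.

\begin{lemma}\label{springer}
\begin{enumerate}
\item We have $\Theta(\wedge^rV)\simeq\delta_r[-2r(r-1)]$.
\item The complex $\Theta(\Sch_\lambda V)$ is supported on
$\bigcup_{\mu\leq\lambda}O_\mu$, and its restriction to $O_\lambda$ is a shift of
the constant sheaf of rank one.
\end{enumerate}
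\end{lemma}

\begin{proof}
(1) The flag manifold $\mathcal B=G_{r,\bH}/B_r$ is orientable, of dimension
$b=4\binom r2$ and Euler characteristic $r!$. The real trace form identifies
$G_{r,\bH}\times^{B_r}\fn_r$ with $T^*\mathcal B$. Consider the maps
\[
\delta_r[-b]\to\pi_*\bC_{\mathcal B}[-b]\to\pi_*\bC_{T^*\mathcal B}
\to\pi_*\bC_{\mathcal B}\to\delta_r[-b]
\]
given by the unit, the Thom class of the zero section, restriction, and
integration. Their composite is the Euler number $\pm r!\neq0$. So $\delta_r[-b]$
is an indecomposable summand of $\Theta(V^{\otimes r})$, and it is isomorphic to
some $\Theta(\Sch_\lambda V)$. It has no global cohomology in degrees below $b$.
By the last assertion of Proposition \ref{formality}, the representation of $S_r$
indexed by $\lambda$ does not occur in polynomials of degree less than $\binom r2$.
The coinvariant algebra is the regular representation, and its top piece, in
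degree $\binom r2$, is the sign representation. Hence $\lambda=(1^r)$.

(2) Let $c_1\geq\dots\geq c_s$ be the column lengths of $\lambda$. The stalk of
$\delta_{c_1}\star\dots\star\delta_{c_s}$ at $M$ is the cohomology of the space of
filtrations in which $M_{i-1}/M_i$ has dimension $c_i$ and is killed by $t$. Such a
filtration has $t^iM\subset M_i$, so
\[
\dim M/t^iM\geq c_1+\dots+c_i\qquad\text{for all }i.
\]
These inequalities say that $M$ has type $\mu\leq\lambda$. If $M$ has type
$\lambda$, the only such filtration is $M_i=t^iM$. So, by (1), the assertion holds
with $\wedge^{c_1}V\otimes\dots\otimes\wedge^{c_s}V$ in place of $\Sch_\lambda V$.
By Pieri's rule, this product is the sum of $\Sch_\lambda V$ and copies of
$\Sch_\mu V$ with $\mu<\lambda$. We conclude by induction on $\lambda$.
\end{proof}

Let $\cN^{\leq n}\subset\cN$ be the open substack where $\dim M/tM\leq n$. It is
the union of the $O_\lambda$ with $\ell(\lambda)\leq n$.

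\begin{thm}\label{hall}
The functor $\Theta:\cF^c\to D^b(\cN)$ is a monoidal equivalence. Followed by
restriction, it induces an equivalence $\overline\cF\simeq\Ind D^b(\cN^{\leq n})$.
\end{thm}

\begin{proof}
By Lemma \ref{springer}(2), d\'evissage (c) and induction, the
$\Theta(\Sch_\mu V)$ with $\mu\leq\lambda$ generate the complexes supported on
$\bigcup_{\mu\leq\lambda}O_\mu$. This gives the first assertion. The set of
partitions with more than $n$ rows is closed under going down in the dominance
order. So the corresponding $\Theta(\Sch_\lambda V)$ generate the complexes
supported on the complement of $\cN^{\leq n}$, and the quotient by these is
$D^b(\cN^{\leq n})$. By Pieri's rule the same $\Sch_\lambda V$ generate a tensor
ideal of $\cF$, so the quotient of $\cF$ by them is $\overline\cF$.
\end{proof}

\subsection{Quaternionic affine Grassmannians}
The stack $\Hk$ classifies pairs $(L,L')$ of lattices in an $n$-dimensional vector
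space over $\bH((t))$. Its convolution is given by the stacks $\Hk^{(r)}$ of
sequences of lattices $L=L_0,L_1,\dots,L_r=L'$, with graded pieces $(L_{i-1},L_i)$.
The orbits $\Gr^\lambda_{n,\bH}$ are indexed by the dominant weights $\lambda$ of
$G_n$, through elementary divisors. As for $\cN$, the stabilizers are connected.

Let $i:\Hk^+\to\Hk$ be the closed substack where $L'\subset L$, filtered by
decreasing sequences of lattices. Consider the map
\[
\phi:\Hk^+\to\cN,\qquad(L,L')\mapsto L/L'.
\]
Its image is $\cN^{\leq n}$, and the preimage of $O_\lambda$ is the orbit indexed
by $\lambda$. The lattices between $L'$ and $L$ correspond to the submodules of
$L/L'$. So $\phi^*$ is monoidal by (a), and $i_*$ is monoidal by (b).

Let $\cN^{=n}\subset\cN^{\leq n}$ be the closed substack where $\dim M/tM=n$.

\begin{lemma}\label{contractible}
The functor $\phi^*:D^b(\cN^{\leq n})\to D^b(\Hk^+)$ is fully faithful on complexes
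supported on $\cN^{=n}$.
\end{lemma}

\begin{proof}
The preimage of $\cN^{=n}$ is $\mathfrak L^+G_{n,\bH}\backslash X$, where $X$ is the
space of lattices contained in $t\bH[[t]]^n$. Pullback from this stack to
$G_{n,\bH}\backslash X$ is fully faithful, because the kernel of
$\mathfrak L^+G_{n,\bH}\to G_{n,\bH}$ is pro-unipotent. So it suffices to treat the
map $G_{n,\bH}\backslash X\to\cN^{=n}$.

Its fiber over $M$ classifies an $n$-dimensional $\bH$-vector space $W$ with a
surjection of modules $W[[t]]\to M$. By Nakayama's lemma, this is the same as an
$\bH$-linear map $W\to M$ such that $W\to M/tM$ is bijective. Thus the map is the
bundle of $\bH$-linear sections of $M\to M/tM$. This is a bundle of affine spaces,
and pullback along it is fully faithful.
\end{proof}

\section{Main results}\label{results}

\subsection{Derived geometric Satake equivalence}
Recall that $\cS=D^{G_n}(\Sym(\fg_n[-4]))$, so that $\cS^c$ consists of the perfect
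modules. We embed the finite-dimensional representations $\Rep(G_n)$ in $\cS^c$ as
free modules. Let $\cS_{\Nilp}\subset\cS$ consist of the modules set-theoretically
supported on the nilpotent cone of $\fg_n$. We write $\IC_\lambda$ for the
intersection complex of the closure of $\Gr^\lambda_{n,\bH}$, and $V_\lambda$ for
the irreducible representation of highest weight $\lambda$.

\begin{thm}\label{main}
\begin{enumerate}
\item There is a canonical monoidal equivalence $\alpha:\cS\simeq\Ind D^b(\Hk)$. On
compact objects it gives a monoidal equivalence
\[
D^{G_n}_{\on{perf}}(\Sym(\fg_n[-4]))\simeq D^b(\Hk).
\]
\item It restricts to a monoidal equivalence $\Rep(G_n)\simeq\Perv(\Gr_{n,\bH})$
taking $V_\lambda$ to $\IC_\lambda$. Every monoidal equivalence with this property,
in particular that of \cite{Na}, is monoidally isomorphic to it.
\item It induces monoidal equivalences $\cS_{\Nilp}\simeq D(\Hk)$ and
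$\cS^c\cap\cS_{\Nilp}\simeq D(\Hk)^c$, the second of non-unital categories.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
By the universal property, $\cF$ has a symmetric monoidal autoequivalence $\sigma$
taking $(V,x)$ to $(V[2n-2],x)$. The shift being even, $\sigma$ takes
$\Sch_\lambda V$ to $\Sch_\lambda V[(2n-2)|\lambda|]$. We apply Proposition
\ref{criterion} to the continuous extension of the monoidal functor
\[
\Xi=i_*\circ\phi^*\circ\Theta\circ\sigma:\cF^c\longrightarrow D^b(\Hk).
\]

The functor $\Xi$ kills $\Sch_\lambda V$ for $\ell(\lambda)>n$, by Lemma
\ref{springer}(2). By Lemma \ref{springer}(1), $\Xi(\det)$ is the constant sheaf, in
degree zero, on the locus $L'=tL$. Convolution with it is translation by $t$, so it
is invertible. This is the first hypothesis.

By Theorem \ref{hall}, the image of $\Xi$ contains the extension by zero of the
constant sheaf on every orbit in $\Hk^+$. Every orbit in $\Hk$ is a translate of
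one of these by a power of $t^{-1}$. The second hypothesis now follows from (c).

Under Theorem \ref{hall}, the functor induced by $\Xi$ on $\overline\cF$ is
$i_*\phi^*$, up to a shift on each component. For $X\in\cF^c$, the complex
$\Theta(\det\otimes X)$ is a shift of $\delta_n\star\Theta(X)$. It is therefore
supported on modules with an $n$-dimensional quotient killed by $t$, and its
restriction to $\cN^{\leq n}$ is supported on $\cN^{=n}$. So the third hypothesis
is Lemma \ref{contractible}.

We obtain $\alpha$. The compact objects of $\Ind D^b(\Hk)$ are those of $D^b(\Hk)$,
since this category has a bounded $t$-structure and so is idempotent complete. The
only choice we made was that of the augmentation in \eqref{epsilon}, which is unique
up to homotopy.
\end{proof}

\subsection{Perverse sheaves}
\begin{proof}[Proof of (2)]
Put $F_\lambda=\alpha(V_\lambda)$. By (1),
\begin{equation}\label{ext}
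\Ext^*(F_\lambda,F_\mu)=\Hom_{G_n}\big(V_\lambda,V_\mu\otimes\Sym(\fg_n[-4])\big).
\end{equation}
In particular $\Ext^j(F_\lambda,F_\mu)=0$ for $j<0$ and for $j=1$, and
$\Hom(F_\lambda,F_\mu)=0$ for $\lambda\neq\mu$.

We first show that $F=\Xi(V^{\otimes k})$ is perverse. It is the proper pushforward
of $\bC[2k(n-1)]$ from an iterated $\mathbb{HP}^{n-1}$-bundle, which is an
orientable manifold of dimension $4k(n-1)$. So $F$ is Verdier self-dual. Let
$a\geq0$ be the top degree of its perverse cohomology; the bottom degree is then
$-a$. All equivariant local systems on orbits are constant, so the simple perverse
sheaves are the self-dual objects $\IC_\mu$. A simple quotient of ${}^pH^a(F)$ is
therefore also a subobject of ${}^pH^{-a}(F)$. This gives a map
\[
F\to{}^pH^a(F)[-a]\to{}^pH^{-a}(F)[-a]\to F[-2a]
\]
which is nonzero on ${}^pH^a$. By \eqref{ext} we have $a=0$.

Each $F_\lambda$ is a translate of a summand of such an $F$, so it is perverse. By
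Lemma \ref{springer}(2), it has rank one on $\Gr^\lambda_{n,\bH}$ and vanishes off
the orbits indexed by $\mu\leq\lambda$. Assume inductively that $F_\mu=\IC_\mu$ for
$\mu<\lambda$. By \eqref{ext}, none of these is a subobject or a quotient of
$F_\lambda$. Hence $F_\lambda=\IC_\lambda$. The vanishing of $\Ext^1$ now shows that
$\Perv(\Gr_{n,\bH})$ is semisimple, and the first assertion follows.

For the second, let $\theta$ be a linear monoidal autoequivalence of $\Rep(G_n)$
which preserves the isomorphism class of each $V_\lambda$. The flip of $V\otimes V$
acts by $1$ and $-1$ on the non-isomorphic summands $\Sym^2V$ and $\wedge^2V$, so
$\theta$ respects it. Then $\theta$ respects the symmetry on tensor powers of $V$,
on their summands and duals, and hence on all objects. By Tannaka duality, $\theta$
is induced by an automorphism of $G_n$. This automorphism fixes the class of $V$,
so it is inner. Thus $\theta$ is monoidally isomorphic to the identity.
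\end{proof}

\subsection{Nilpotent supports}
For complex groups the analogue of (3) is due to Arinkin and Gaitsgory
\cite[Section 12]{AG}. We deduce it from a characterization of the two
subcategories which any equivalence preserves.

\begin{lemma}\label{finite}
\begin{enumerate}
\item An object $M\in\cS^c$ lies in $\cS_{\Nilp}$ if and only if
$\dim\Ext^*(M,M)<\infty$.
\item An object $F\in D^b(\Hk)$ is compact in $D(\Hk)$ if and only if
$\dim\Ext^*(F,F)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The algebra $\Ext^*(M,M)=H^*(M^\vee\otimes M)^{G_n}$ is a finitely generated
module over $\Sym(\fg_n)^{G_n}$. It is finite-dimensional exactly when the
invariants of positive degree act nilpotently on it. This holds if $M$, and hence
$M^\vee\otimes M$, is supported on the nilpotent cone. Conversely, it implies that
these invariants are nilpotent as endomorphisms of $M$.

(2) For a compact generator $f_!A$ as in Section \ref{sheaves}, the space
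$\Ext^*(f_!A,F)=\Ext^*(A,f^!F)$ is finite-dimensional. This proves the ``only if''
part.

Conversely, suppose $\Ext^j(F,F)=0$ for $j>d$. The complex $F$ lives on a stack
$Q\backslash X$, where $Q$ is a connected finite-dimensional quotient of the arc
group. Choose a $d$-connected Stiefel manifold $U$ on which $Q$ acts freely, and let
$f:Q\backslash(U\times X)\to Q\backslash X$ be the projection. By the projection
formula, the cone of $f_!f^!F\to F$ is a finite extension of the complexes
$F\otimes\widetilde H_j(U)[j+1]$ with $j>d$. There is no nonzero map from $F$ to
this cone. So $F$ is a summand of the compact object $f_!f^!F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
By Lemma \ref{finite}, $\alpha$ identifies the two-sided ideal
$\cS^c\cap\cS_{\Nilp}$ with $D(\Hk)^c$, compatibly with products. The category
$\cS_{\Nilp}$ is generated by compact objects of $\cS$, namely the tensor products
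of the $V_\lambda$ with the Koszul complex of the $n$ basic invariants. So passing
to ind-completions gives an equivalence $\cS_{\Nilp}\simeq D(\Hk)$ of non-unital
monoidal categories. Both sides have units, and a non-unital monoidal equivalence
between such categories is unital in an essentially unique way
\cite[Section 5.4.3]{HA}.
\end{proof}

\end{document}
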